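\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Regret}{\mathsf{Regret}}
\newcommand{\hel}{d_{\rm H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the sharp regret--Hellinger bound for\\ Gaussian empirical Bayes via integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the normal means model with compactly supported priors, Chen and Wu showed that the regret of a misspecified Bayes rule is $O(\epsilon^2\frac{\log(1/\epsilon)}{\log\log(1/\epsilon)})$, where $\epsilon$ is the Hellinger distance between the two marginal densities. Their proof combines Hermite approximation with a Bernstein inequality obtained from the orthogonal polynomials of a non-classical weight.

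This paper proves the same theorem by expanding one square, integrating by parts twice, and iterating. No polynomials are needed. The constant is explicit and grows only quadratically with the support radius, and the proof works in every dimension with the same constant. A separate short argument recovers the known bounds for priors with exponential tails, and improves them when the tails are lighter than Gaussian.
\end{abstract}

\tableofcontents

\section{Introduction}

An empirical Bayes (EB) procedure learns a prior from data and then acts as though that prior were correct \cite{Rob56,Efr14}. Its \textit{regret} is the additional risk that it pays for not knowing the true prior.

In the normal means model, one observes $Y=\theta+Z$ with independent $\theta\sim G$ and $Z\sim N(0,1)$. Write $\varphi$ for the standard normal density and $f_G=G*\varphi$ for the density of $Y$. The Bayes rule under squared error is $m_G(y):=\E[\theta|Y=y]=y+f_G'(y)/f_G(y)$, and using a prior $H$ in place of $G$ costs
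\[
\Regret(H\|G):=\int (m_G-m_H)^2 f_G .
\]
Guarantees for an estimated prior usually concern the marginal density, and so one would like to bound the regret in terms of
\[
\epsilon^2:=\hel^2(f_G,f_H)=\int\big(\sqrt{f_G}-\sqrt{f_H}\big)^2 .
\]

Jiang and Zhang \cite{JZ09} obtained such a bound for a regularized rule, in which the density in the denominator is floored at a level $\rho$. They compared weighted norms of successive derivatives of $f_G-f_H$ by a recursion. For $\rho$ polynomial in $\epsilon$ the outcome is $O(\epsilon^2(\log\frac1\epsilon)^3)$; see \cite{SG20} for a multivariate version. Chen and Wu \cite[Theorem 1]{CW26} then proved, for $G,H$ supported on $[-M,M]$ and with no regularization, that
\begin{equation}\label{eq:CW}
\Regret(H\|G)\le C(M)\,\epsilon^2\frac{\log\frac1\epsilon}{\log\log\frac1\epsilon}.
\end{equation}
(The right side is meaningful for $\epsilon<1/e$.) They also showed that this order is attained \cite[Theorem 2]{CW26}. The inequality has since been used to analyze the nonparametric maximum likelihood estimator \cite{HM26}, correlated observations \cite{HZ26} and pretrained estimators \cite{CTHP26}, and its proof has been adapted to other estimands \cite{KPT26}.

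To our knowledge, the polynomial method of \cite{CW26} is the only earlier route to \eqref{eq:CW}. It has two main components. One is a weighted Bernstein inequality, proved by writing differentiation as a matrix in a basis of orthogonal polynomials, splitting this matrix in two, and estimating the three-term recurrence coefficients. The other is a bound on the error of a truncated Hermite series, which requires centering the priors and changing the weight.

\paragraph{Main contributions.}
We replace both components by a single elementary inequality, Lemma~\ref{lmm:step}.
\begin{itemize}
\item We give a self-contained proof of \eqref{eq:CW} that uses only calculus (Sections~\ref{sec:reduction}--\ref{sec:lemmas}). It gives $C(M)=O(1+M^2)$. It also implies the version for growing $M$ in \cite[Theorem 7]{CW26}, without the factor there that is exponential in the second moment of the priors.
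\item The same proof applies on $\R^d$, with a constant free of $d$. This complements the dimension-free comparisons of the Kullback--Leibler and $\chi^2$ divergences with the Hellinger distance due to Lee and Ma \cite{LM26}.
\item For priors with exponential tails, a different argument based on subharmonicity gives a short proof of \cite[Theorem 3]{CW26}. For tails lighter than Gaussian it removes a factor $\log\log\frac1\epsilon$. This part is not needed for \eqref{eq:CW}.
\end{itemize}

\paragraph{Proof ideas.}
We keep the function and, up to normalization, the weight chosen by Chen and Wu:
\[
g=\frac{f_G-f_H}{\varphi},\qquad w=\frac{\varphi^2}{f_G+f_H}.
\]
Let $\Delta_j=\int (g^{(j)})^2w$. As they observed, $\Delta_0$ is comparable to $\epsilon^2$, and the regret is controlled by $\Delta_0$ and $\Delta_1$. The task is therefore to bound $\Delta_1/\Delta_0$. We play two facts against each other.
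\begin{enumerate}
\item The sequence grows at most geometrically: $\Delta_j\le 2M^{2j}$.
\item The ratio $\Delta_{j+1}/\Delta_j$ drops by at most $1+M^2$ when $j$ increases by one.
\end{enumerate}
If the first ratio is at least $2k(1+M^2)$, then the first $k$ ratios are all at least $k(1+M^2)$. Hence $k^k\Delta_0\le2$, which forces $k\lesssim\log\frac1\epsilon/\log\log\frac1\epsilon$.

The idea of recursing through higher derivatives belongs to Jiang and Zhang. Each step of their recursion loses $\sqrt{\log(1/\rho)}$, a bound on the first derivative of the logarithm of the weight, in a ratio of norms. Each step of ours loses only a bound on the \emph{second} derivative, and loses it in a ratio of \emph{squared} norms. The cancellation responsible is the integrated Bochner identity, familiar from Bakry--\'Emery theory \cite{BGL14}. For polynomials under the Hermite weight, related inequalities between the norms of three derivatives are classical \cite{Var87,BV96}. What is new here is that this identity, applied to the pair $(g,w)$, makes the recursion sharp.

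\section{Main results}

Throughout, we assume $M>0$ and $\epsilon>0$, since otherwise the regret is zero. We write
\[
L:=\log\frac{32}{\epsilon^2}.
\]
Because $\epsilon^2\le2$, we always have $L>e$.

\subsection{Regret--Hellinger inequalities}

\begin{theorem}\label{thm:main}
If $G$ and $H$ are supported on $[-M,M]$, then
\[
\Regret(H\|G)\le 64(1+M^2)\,\epsilon^2\frac{L}{\log L}.
\]
\end{theorem}

For $\epsilon<1/e$ we have $\log\frac1\epsilon\le L\le6\log\frac1\epsilon$, so \eqref{eq:CW} follows with $C(M)=384(1+M^2)$. The matching example of \cite[Theorem 2]{CW26} is neither used nor reproved here.

In dimension $d$, take $Z\sim N(0,I_d)$ and $\Regret(H\|G)=\int|m_G-m_H|^2f_G$, where $|\cdot|$ is the Euclidean norm.

\begin{theorem}\label{thm:dim}
For every $d\ge1$, the bound of Theorem~\ref{thm:main} holds for all $G,H$ supported on $\{u\in\R^d:|u|\le M\}$.
\end{theorem}

Returning to the line, let $\mathcal G_\alpha(\sigma)$, for $\alpha,\sigma>0$, be the set of priors under which $\E\exp((|\theta|/\sigma)^\alpha)\le2$.

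\begin{theorem}\label{thm:exp}
If $G,H\in\mathcal G_\alpha(\sigma)$, then for some $C=C(\alpha,\sigma)$,
\[
\Regret(H\|G)\le
\begin{cases}
C\epsilon^2L^{2/\alpha}(\log L)^2 & \alpha\le2,\\
C\epsilon^2L & \alpha>2.
\end{cases}
\]
\end{theorem}

The first case is the bound of \cite[Theorem 3]{CW26}. In the second case, their bound is $O(\epsilon^2L\log L)$.

\subsection{Statistical applications}

A bound on the Hellinger risk of an estimated prior translates into a bound on its expected regret, with no change in the constant.

\begin{corollary}\label{cor:risk}
Let $G$ and a random prior $\widehat G$ be supported on the ball of radius $M$ in $\R^d$. If $\E\,\hel^2(f_G,f_{\widehat G})\le\eta^2$ with $0<\eta^2\le2$, then
\[
\E\,\Regret(\widehat G\|G)\le64(1+M^2)\,\eta^2\frac{\log(32/\eta^2)}{\log\log(32/\eta^2)}.
\]
\end{corollary}

For example, with $d=1$ and $n$ observations, the density estimator in \cite{CW26} achieves $\eta^2=O_M(\frac{\log n}{n\log\log n})$. The corollary then returns the minimax regret $O_M(\frac1n(\frac{\log n}{\log\log n})^2)$ found there.

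\section{Compactly supported priors}\label{sec:compact}

Theorem~\ref{thm:main} is contained in the following statement, which is slightly stronger when $M<1$.

\begin{theorem}\label{thm:precise}
Let $G,H$ be supported on $[-M,M]$, and put $K:=1+M^2$ and $A:=L/\min\{M^2,1\}$. For every integer $k\ge1$,
\begin{equation}\label{eq:allk}
\Regret(H\|G)\le16\epsilon^2\Big[(k-1)K+2M^2\big(2/\epsilon^2\big)^{1/k}\Big].
\end{equation}
Consequently,
\begin{equation}\label{eq:precise}
\Regret(H\|G)\le64K\epsilon^2\frac{L}{\log A}.
\end{equation}
\end{theorem}

\subsection{A first reduction}\label{sec:reduction}

For a prior $P$, let
\[
F_P(y):=\frac{f_P(y)}{\varphi(y)}=\int e^{uy-u^2/2}P(du),\qquad\text{so that}\qquad F_P'=m_PF_P.
\]
Define
\[
F:=F_G+F_H,\qquad g:=F_G-F_H,\qquad w=e^{-V}:=\frac{\varphi}{F},
\]
and write $\|h\|^2:=\int h^2w$ and $\Delta_j:=\|g^{(j)}\|^2$. Note that $F^2w=f_G+f_H$. Since $a+b\le(\sqrt a+\sqrt b)^2\le2(a+b)$,
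\begin{equation}\label{eq:D0}
\epsilon^2\le\Delta_0=\int\frac{(f_G-f_H)^2}{f_G+f_H}\le2\epsilon^2.
\end{equation}
The following reduction is due to Chen and Wu \cite[Lemma 8]{CW26}. We include its proof.

\begin{lemma}\label{lmm:reduction}
$\Regret(H\|G)\le8\Delta_1+8M^2\Delta_0$.
\end{lemma}

\begin{proof}
From $g'=m_GF_G-m_HF_H$ we get $(m_G-m_H)F=2g'-(m_G+m_H)g$. As $f_G\le F^2w$,
\begin{equation}\label{eq:pointwise}
(m_G-m_H)^2f_G\le8(g')^2w+2(m_G+m_H)^2g^2w.
\end{equation}
Integrate, using $|m_G|,|m_H|\le M$.
\end{proof}

\subsection{Higher derivatives and a Bochner-type inequality}

The next two lemmas are the two facts announced in the introduction. They are proved in Section~\ref{sec:lemmas}.

\begin{lemma}[Geometric growth]\label{lmm:growth}
For all $j\ge0$, $\Delta_j\le2M^{2j}$.
\end{lemma}

\begin{lemma}[Ratios decrease slowly]\label{lmm:step}
Let $j\ge0$ and $\lambda\ge0$. If $\Delta_{j+1}\ge\lambda\Delta_j$, then $\Delta_{j+2}\ge(\lambda-K)\Delta_{j+1}$.
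\end{lemma}

\subsection{Completing the proof}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Let $\lambda:=\Delta_1/\Delta_0$. We claim that
\begin{equation}\label{eq:ratio}
\lambda\le(k-1)K+M^2(2/\Delta_0)^{1/k}.
\end{equation}
We may assume $\lambda>(k-1)K$. Then Lemma~\ref{lmm:step} and induction give $\Delta_{j+1}\ge(\lambda-jK)\Delta_j$ for $0\le j\le k-1$. Together with Lemma~\ref{lmm:growth}, this yields
\[
2M^{2k}\ge\Delta_k\ge\big(\lambda-(k-1)K\big)^k\Delta_0,
\]
which is \eqref{eq:ratio}. By Lemma~\ref{lmm:reduction}, the regret is at most $8\Delta_0(\lambda+M^2)$. So \eqref{eq:allk} follows from \eqref{eq:ratio}, \eqref{eq:D0} and $2/\epsilon^2\ge1$.

Now take $k=\lceil2L/\log A\rceil$. Then $k-1\le2L/\log A$ and $(2/\epsilon^2)^{1/k}\le e^{L/k}\le\sqrt A$. Moreover $M^2\le K\min\{M^2,1\}=KL/A$, so
\[
M^2\sqrt A\le\frac{KL}{\sqrt A}\le\frac{KL}{\log A}.
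\]
The bracket in \eqref{eq:allk} is thus at most $4KL/\log A$, proving \eqref{eq:precise}.
\end{proof}

\subsection{Proof of lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lmm:growth}]
Each differentiation of $e^{uy-u^2/2}$ in $y$ brings down a factor $u\in[-M,M]$. Hence
\begin{equation}\label{eq:envelope}
|g^{(j)}|\le M^jF,\qquad|F^{(j)}|\le M^jF,
\end{equation}
and $\Delta_j\le M^{2j}\int F^2w=2M^{2j}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmm:step}]
Up to an additive constant, $V=y^2/2+\log F$. By \eqref{eq:envelope},
\[
V''=1+\frac{F''}{F}-\Big(\frac{F'}{F}\Big)^2\le K.
\]
Let $h=g^{(j)}$. Since $(h'w)'=(h''-V'h')w$ and $(V'w)'=(V''-(V')^2)w$, integration by parts gives
\begin{align*}
\int h\,(h''-V'h')\,w&=-\|h'\|^2,\\
\|h''-V'h'\|^2&=\|h''\|^2-\int\big((h')^2\big)'\,V'w+\int(V')^2(h')^2w=\|h''\|^2+\int V''(h')^2w.
\end{align*}
These steps are justified by \eqref{eq:envelope}: every integrand and boundary term is bounded by a constant times $(1+y^2)(f_G+f_H)$, which has Gaussian tails. Expanding a square, we obtain
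\begin{equation}\label{eq:square}
0\le\|h''-V'h'+\lambda h\|^2\le\Delta_{j+2}+(K-2\lambda)\Delta_{j+1}+\lambda^2\Delta_j.
\end{equation}
By hypothesis $\lambda^2\Delta_j\le\lambda\Delta_{j+1}$, and the lemma follows.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}[Growing $M$]
Let $\ell=\log\frac1\epsilon$, and let $\sigma^2$ bound the second moments of the priors. Up to an absolute constant, the bound in \cite[Theorem 7]{CW26} is $e^{\sigma^2/2}$ times
\[
(M+1)^2\epsilon^2\frac{\ell}{\log(\ell/M^2)}\quad\text{if }M^2\le\frac{\ell}{10},
\qquad\qquad
M^4\epsilon^2\quad\text{if }M^2\ge\frac{\ell}{10}.
\]
Both cases follow from \eqref{eq:precise}, without the factor $e^{\sigma^2/2}$. To see this, note that $\epsilon^2\le2(1-e^{-M^2/2})\le M^2$ by joint convexity of $\hel^2$. In the first case $\ell\ge10\epsilon^2$, which forces $\ell\ge1$. Hence $L\le6\ell$ and $A\ge\ell/M^2\ge10$. In the second case either $M\ge1$ or $M\ge\epsilon\ge e^{-10}$. Hence $K$ and $L\le4+20M^2$ are both $O(M^2)$, while $\log A\ge1$.
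\end{remark}

\begin{remark}[Bernstein inequality]
The proof of Lemma~\ref{lmm:step} also applies with $g$ replaced by a polynomial $p$ of degree $k$. If $\|p'\|^2>kK\|p\|^2$, the induction of Section~\ref{sec:complete} gives $\|p^{(k+1)}\|>0$, which is absurd. Hence $\|p'\|\le\sqrt{k(1+M^2)}\,\|p\|$. This sharpens \cite[Lemma 9]{CW26}, where the constant is $(2M+1)\sqrt{k+1}$.
\end{remark}

\section{Priors with exponential tails}

We now prove Theorem~\ref{thm:exp}. Constants $c,C>0$ in this section depend only on $\alpha,\sigma$. We keep the notation of Section~\ref{sec:reduction}, where \eqref{eq:D0} and \eqref{eq:pointwise} hold for arbitrary priors.

Since $V''$ may now be unbounded, we use a different property of $g$: it is entire and satisfies
\begin{equation}\label{eq:strip}
|g(y+is)|\le F(y)\le2e^{y^2/2},\qquad y,s\in\R.
\end{equation}
As in the classical two-constants theorem \cite{Ran95}, smallness of $g$ on the real line then spreads to a thin strip around it, where Cauchy's formula controls $g'$. Two lemmas are needed. Set $\beta=1$ if $\alpha\le2$, and $\beta=1/(\alpha-1)$ if $\alpha>2$.

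\begin{lemma}[Growth of the Bayes rule]\label{lmm:mean}
If $P\in\mathcal G_\alpha(\sigma)$, then $|m_P(y)|\le C(1+|y|)^\beta$.
\end{lemma}

\begin{proof}
The function $\log F_P$ is convex, and Jensen's inequality gives $\log F_P(y)\ge-C(1+|y|)$. Also $\log F_P(y)\le C(1+|y|)^{1+\beta}$. For $\alpha\le2$ this follows from $uy-u^2/2\le y^2/2$, and for $\alpha>2$ from Young's inequality $uy\le(|u|/\sigma)^\alpha+C|y|^{1+\beta}$. Now compare the derivative $m_P(y)$ with the slopes of the chords from $y$ to $y\pm(1+|y|)$.
\end{proof}

\begin{lemma}[Harmonic measure of a strip]\label{lmm:harmonic}
Let $|z|=r<T$ and $\Im z>0$. Let $W$ be the point at which planar Brownian motion started at $z$ exits the strip $\{\zeta:0<\Im\zeta<T\}$. Put $X=\Re W$ and $B=\mathbf 1\{\Im W=T\}$. Then
\[
\E B\le r/T,\qquad|\E X|\le r,\qquad\E X^2\le2rT,\qquad\E|X|\le r\big(3+2\log(T/r)\big),
\]
and $\log|g(y+z)|\le\E\log|g(y+W)|$ for every $y\in\R$.
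\end{lemma}

\begin{proof}
Write $z=a+ib$, and let $\tau$ be the exit time. Optional stopping gives $\E B=b/T$, $\E X=a$ and $\E(X-a)^2=\E\tau=b(T-b)\le rT$. These imply the first three bounds.

When $B=0$, the point $W$ is also the exit point from the upper half-plane, whose law is Cauchy with center $a$ and scale $b$. So $\Prob(|X-a|>s)\le r/T+r/s\le2r/s$ for $r\le s\le T$. For $s>T$, Chebyshev's inequality gives the bound $rT/s^2$. Integrating over $s$ yields $\E|X-a|\le2r+2r\log(T/r)$, hence the fourth bound.

Finally, for $\gamma>0$ the function $\log(|g(y+\cdot)|+\gamma)$ is subharmonic and bounded below, and it has at most quadratic growth by \eqref{eq:strip}. Along the stopped path it is therefore a submartingale with an integrable majorant, by Doob's inequality and $\E\tau<\infty$. Apply optional stopping and let $\gamma\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
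Let $T=C_1L^{1/\min\{\alpha,2\}}$ with $C_1\ge e$, so that $T\ge e$ and $T^2\ge L$. For $Y\sim f_G$ we have $\Prob(|Y|>T)\le C\exp(-cT^{\min\{\alpha,2\}})$. Taking $C_1=C_1(\alpha,\sigma)$ large, Lemma~\ref{lmm:mean} and Cauchy--Schwarz give $\int_{|y|>T}(m_G-m_H)^2f_G\le Ce^{-L}\le C\epsilon^2$. On $[-T,T]$ we use \eqref{eq:pointwise}, \eqref{eq:D0} and Lemma~\ref{lmm:mean}. Altogether,
\begin{equation}\label{eq:expreduce}
\Regret(H\|G)\le8\int_{-T}^T(g')^2w+CT^2\epsilon^2.
\end{equation}

Next, $V'(y)-y=F'(y)/F(y)$ is a convex combination of $m_G(y)$ and $m_H(y)$. Integrating Lemma~\ref{lmm:mean} and using $\beta\le1$,
\begin{equation}\label{eq:V}
V(y+t)-V(y)\le yt+C(T^\beta|t|+t^2),\qquad|y|\le T,\ t\in\R.
\end{equation}
Set $r=1/(T+T^\beta\log T)$, so that $rT\le1$ and $T/r\le T^3$. Fix $z$ with $|z|=r$ and $\Im z>0$. By Lemma~\ref{lmm:harmonic},
\[
\log\big(|g(y+z)|^2w(y)\big)\le\E\log\big(|g(y+W)|^2w(y+X)e^{-LB}\big)+\E[V(y+X)-V(y)]+L\,\E B.
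\]
For $|y|\le T$, the same lemma and \eqref{eq:V} bound the sum of the last two terms by $Cr(T+T^\beta\log T)+Lr/T\le C$. Exponentiating, applying Jensen's inequality and integrating in $y$, we get
\[
\int_{-T}^T|g(y+z)|^2w(y)\,dy\le C\,\E\Big[e^{-LB}\int_\R|g(y+W)|^2w(y+X)\,dy\Big]\le C(\Delta_0+2e^{-L})\le C\epsilon^2.
\]
Indeed, the inner integral equals $\Delta_0$ when $B=0$, and by \eqref{eq:strip} it is at most $\int F^2w=2$ when $B=1$. The same bound holds for $\Im z<0$, because $g(\bar\zeta)=\overline{g(\zeta)}$.

By Cauchy's formula, $g'(y)^2$ is at most $r^{-2}$ times the average of $|g(y+z)|^2$ over $|z|=r$. So \eqref{eq:expreduce} gives
\[
\Regret(H\|G)\le C\epsilon^2(T+T^\beta\log T)^2.
\]
For $\alpha\le2$ this is $O(\epsilon^2L^{2/\alpha}(\log L)^2)$. For $\alpha>2$ we have $\beta<1$, and it is $O(\epsilon^2L)$.
\end{proof}

\appendix

\section{Proofs of Theorem~\ref{thm:dim} and Corollary~\ref{cor:risk}}

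\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Let $F_P(y)=\int e^{\langle u,y\rangle-|u|^2/2}P(du)$, and define $F,g,w,V$ as before with $\varphi$ the density of $N(0,I_d)$. Set $\Delta_j=\int|\nabla^jg|^2w$, where $|\nabla^jg|^2$ is the sum of the squares of all $d^j$ partial derivatives of order $j$. The proofs of \eqref{eq:D0} and Lemma~\ref{lmm:reduction} are unchanged. Since $|u^{\otimes j}|=|u|^j$, we have $|\nabla^jg|\le M^jF$ and $|\nabla^jF|\le M^jF$. This gives Lemma~\ref{lmm:growth}, as well as
\[
\nabla^2V=I_d+\frac{\nabla^2F}{F}-\frac{\nabla F\,\nabla F^\top}{F^2}\preceq KI_d.
\]

Let $\mathcal Dh=\sum_i(\partial_i^2h-\partial_iV\,\partial_ih)$. Then $\int h_1(\mathcal Dh_2)\,w=-\int\langle\nabla h_1,\nabla h_2\rangle w$ and $\nabla\mathcal Dh=\mathcal D\nabla h-(\nabla^2V)\nabla h$. For any partial derivative $h$ of $g$, it follows that
\[
\|\mathcal Dh\|^2=-\int\langle\nabla h,\nabla\mathcal Dh\rangle w=\int|\nabla^2h|^2w+\int\langle\nabla h,(\nabla^2V)\nabla h\rangle w.
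\]
All integrands are again bounded by a polynomial times $f_G+f_H$. Summing $0\le\|\mathcal Dh+\lambda h\|^2$ over the $d^j$ partial derivatives of order $j$ gives
\[
0\le\Delta_{j+2}+(K-2\lambda)\Delta_{j+1}+\lambda^2\Delta_j,
\]
as in \eqref{eq:square}. Hence Lemma~\ref{lmm:step} holds. Section~\ref{sec:complete} uses only \eqref{eq:D0} and the three lemmas, so \eqref{eq:allk} and \eqref{eq:precise} hold on $\R^d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:risk}]
For fixed $k$, the right side of \eqref{eq:allk} is a concave nondecreasing function of $\epsilon^2$. By Jensen's inequality, \eqref{eq:allk} therefore bounds the expected regret with $\eta$ in place of $\epsilon$. Choose $k$ as in Section~\ref{sec:complete}, again with $\eta$ in place of $\epsilon$.
\end{proof}

\end{document}
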